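\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathrel{\mathsf E}}
\newcommand{\F}{\mathrel{\mathsf F}}
\newcommand{\Fk}{\mathrel{\mathsf F_k}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Mod}{\mathrm{Mod}_{\mathcal L}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}

\begin{document}

\title{A short proof of the Kanovei--Reeken theorem\\
on Borel irreducibility of turbulent actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovei and Reeken proved that orbit equivalence relations of
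generically turbulent Polish actions admit no Baire measurable
reduction to relations built from equalities by countable unions,
Fubini products modulo $\Fin$, and countable powers. We give a short
proof which uses only elementary Baire category. Turbulence enters
once, to show that two Baire measurable maps, evaluated at $x$ and at
$gx$, have only countably many common values as $\ang{g,x}$ runs over
a comeager set. This property passes from points to countable sets,
and the inductive steps follow at once. Hereditary generic ergodicity
and Hjorth's theorem on actions of $S_\infty$ come as applications.
\end{abstract}

\section*{Introduction}

Many classification problems can be presented as equivalence relations
(ERs, for short) on Polish spaces: points code objects, and the
relation tells which objects count as the same. Two such problems,
$\sE$ on $X$ and $\sF$ on $Y$, are compared by means of
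\emph{reductions}, that is, maps $f:X\to Y$ such that
$x\E x'\Longleftrightarrow f(x)\F f(x')$. A reasonably definable
reduction makes the $\sF$-classes complete invariants for $\sE$. The
best known obstacle to the existence of reductions is Hjorth's
turbulence.

We keep the names of classes used in \cite{KR}. \emph{Class~1} is
formed by the orbit ERs of generically turbulent Polish actions.
Hjorth \cite{Hj} showed that none of them is Borel reducible to an
orbit ER of $S_\infty$, the permutation group of $\N$. \emph{Class~4}
is generated from the equalities on Polish spaces by countable unions
(when the union is an ER), Fubini products modulo the ideal $\Fin$ of
finite sets, countable powers, and the other operations listed in
\ref{ers}. The main theorem of Kanovei and Reeken is the following.

\begin{theorem}[\cite{KR}]\label{main}
There is no Baire measurable reduction of an ER in Class~1 to an ER in
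Class~4.
\end{theorem}

Two routes to this result are known to us. The original one \cite{KR}
(see also \cite{Ka}) carries a hereditary form of generic ergodicity
through an induction on Class~4. Local orbits have to be analysed again
for powers, for Fubini products and for unions, by means of Cohen
forcing over a countable model.

The second route is due to Zapletal \cite{Z1} and to Larson and
Zapletal \cite[Chapter~3]{LZ}. It starts from the characterization of
turbulence by the equation $V[x]\cap V[gx]=V$ for Cohen generic pairs
$\ang{g,x}$; see \cite[Theorem~3.2.2]{LZ}, and
\cite[Proposition~5.6]{Z2} for a recent treatment. The induction is then
made on \emph{virtual placidity}, a property of ERs which refers to all
pairs of generic extensions meeting in $V$. This requires the theory of
virtual equivalence classes, their analysis for countable powers, and a
final passage from virtual classes back to real ones.

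Our proof (Section~\ref{proof}) takes its plan from the second route:
we too compare an object computed from $x$ with an object computed from
$gx$. The simplification lies in the inductive hypothesis, which says
only that a certain set of equivalence classes is \emph{countable}.
Subsets of a countable set are points of a Polish space, so the step
for countable powers is just another application of the base case. In
the base case, a countable dense subgroup replaces the generic
perturbation of paths in local orbits. No forcing, models,
absoluteness or virtual classes remain, and the whole argument consists
of Lemmas~\ref{base} and~\ref{sets} and a few lines for each
operation.\footnote{Lemma~\ref{base} is the category counterpart, for
reals, of the equation $V[x]\cap V[gx]=V$. The cancellation
\eqref{cancel} in its proof, and the coding by subsets of a countable
set in Lemma~\ref{sets}, both go back to the countable power step of
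\cite{KR}. No result of the works discussed here is used in the proof.}

The method also gives the stronger ergodicity theorem of \cite{KR}, and
allows actions of $S_\infty$ among the generators. Let
\emph{Class~$4^+$} be the least class which contains the equalities and
the orbit ERs of Polish actions of $S_\infty$, is closed under the
operations of \ref{ers}, and is closed downwards under Borel
reducibility.

\begin{theorem}\label{second}
Generically turbulent Polish actions are hereditarily generically
$\sF$-ergodic for every $\sF$ in Class~$4^+$. Their orbit ERs have no
Baire measurable reduction to such an $\sF$.
\end{theorem}

This is proved in Section~\ref{appl}, which is not needed for
Theorem~\ref{main}. It contains Hjorth's theorem, of which a different,
game-theoretic proof was given by Lupini and Panagiotopoulos \cite{LP}.

\section{Preliminaries}

\subsection{Descriptive set theory}\label{dst}

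Polish spaces are assumed to be non-empty, and BM stands for Baire
measurable. A statement holds for \emph{generic} $x$ if it holds on a
comeager set. We use the following standard facts; see \cite{Ke}.
A BM map between Polish spaces has a continuous restriction to a dense
$G_\delta$ set. Analytic sets have the Baire property, hence so do
their preimages under BM maps. A BM map followed by a Borel map is BM.

A \emph{Polish action} is a continuous action of a Polish group $G$ on
a Polish space $X$. If $D\subseteq X$ is comeager, then $x\in D$ and
$gx\in D$ for generic $\ang{g,x}\in G\times X$, because $G\times D$ is
comeager and $\ang{g,x}\mapsto\ang{g,gx}$ is a homeomorphism.

\subsection{Equivalence relations}\label{ers}

All ERs below are analytic ERs on Polish spaces, and $[y]_\sF$ is the
$\sF$-class of $y$. Given $\sF$ on $Y$ and $\sF_k$ on $Y_k$, $k\in\N$,
one forms:
\begin{enumerate}
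\item[(e1)] the \emph{union} $\bigcup_k\sF_k$, provided it is an ER,
and the \emph{intersection} $\bigcap_k\sF_k$, when all $Y_k$ coincide;
\item[(e2)] the \emph{disjoint union} on $\bigcup_k(\{k\}\times Y_k)$,
relating $\ang{k,y}$ to $\ang{l,z}$ iff $k=l$ and $y\Fk z$;
\item[(e3)] the \emph{product} $\prod_k\sF_k$ on $\prod_kY_k$, relating
$y$ to $z$ iff $y_k\Fk z_k$ for all $k$;
\item[(e4)] the \emph{Fubini product modulo $\Fin$} on $\prod_kY_k$,
relating $y$ to $z$ iff $y_k\Fk z_k$ for all but finitely many $k$;
\item[(e5)] the \emph{countable power} $\sF^\infty$ on $Y^\N$, relating
$y$ to $z$ iff $\{[y_k]_\sF:k\in\N\}=\{[z_k]_\sF:k\in\N\}$.
\end{enumerate}
These operations preserve both analyticity and Borelness. Class~4 is
the closure of the equalities on Polish spaces under (e1)--(e5).

\section{Proof of Theorem~\ref{main}}\label{proof}

Fix a Polish action of $G$ on $X$, with orbit ER $\sE$. The next
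definition refers to this action.

\begin{definition}\label{calm}
Let $\vp,\psi$ be maps on $X$ with arbitrary values. Write
$\vp\perp\psi$ if there is a countable set $C$, a \emph{witness}, such
that
\[
\vp(x)=\psi(gx)\ \Longrightarrow\ \vp(x)\in C
\qquad\text{for generic }\ang{g,x}\in G\times X.
\]
An ER $\sF$ on $Y$ is \emph{calm} if $[f]_\sF\perp[f']_\sF$ for all BM
maps $f,f':X\to Y$, where $[f]_\sF$ is the map $x\mapsto[f(x)]_\sF$.
\end{definition}

The relation $\perp$ is unaffected if the values of both maps are
renamed by the same injection. So in checking calmness we may replace
$[y]_\sF$ by any complete invariant of $y$. In particular, \emph{an ER
which has a Borel reduction $\vt$ to a calm ER $\sF$ is calm}: use the
invariant $[\vt(y)]_\sF$ and the BM maps $\vt\circ f$, $\vt\circ f'$.

\begin{proposition}\label{nored}
If all orbits are meager, then $\sE$ has no BM reduction to a calm ER.
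\end{proposition}

\begin{proof}
Suppose that $f$ is a BM reduction to a calm $\sF$, and let $C$ witness
$[f]_\sF\perp[f]_\sF$. Put $A=\{x:[f(x)]_\sF\in C\}$. Since
$f(x)\F f(gx)$ always holds, $G\times A$ is comeager. But $A$ is a
countable union of orbits, so it is meager, a contradiction.
\end{proof}

\subsection{Local orbits and turbulence}\label{turb}

Let $U\subseteq X$ be open and let $N\subseteq G$ be symmetric, that
is, $N=N^{-1}$. A \emph{$(U,N)$-walk} is a finite sequence
$x_0,\dots,x_n$ of points of $U$ such that $x_i=g_ix_{i-1}$ for some
\emph{steps} $g_1,\dots,g_n\in N$. The \emph{local orbit}
$\Orb(x,U,N)$ is the set of endpoints of the $(U,N)$-walks which start
at $x$.\footnote{In \cite{KR} the set $N$ need not be symmetric, but its
local orbits are by definition those of $N\cup N^{-1}$.}

A point $x$ is \emph{turbulent} if $\Orb(x,U,N)$ is somewhere dense
for all open $U\ni x$ and all symmetric open $N\ni1$. The action is
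\emph{generically turbulent} if comeager many points are turbulent and
have a dense meager orbit. In that case every orbit is meager, since a
non-meager orbit would contain one of these points.

By Proposition~\ref{nored}, it is enough to prove the following.

\begin{theorem}\label{closure}
Suppose that generic $x\in X$ is turbulent. Then equalities on Polish
spaces are calm, and the operations {\rm(e1)--(e5)} preserve calmness.
Hence every ER in Class~4 is calm.
\end{theorem}

The hypothesis of this theorem is in force for the rest of the section.

\subsection{The base of the induction}

\begin{lemma}\label{base}
If $Y$ is Polish and $f,f':X\to Y$ are BM, then $f\perp f'$. In other
words, the equality on $Y$ is calm.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a countable dense subgroup of $G$. Take a comeager set
$D$ of turbulent points such that $f\restriction D$ and
$f'\restriction D$ are continuous. Intersecting its $\Gamma$-translates,
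we may assume that $D$ is $\Gamma$-invariant. Let $Q\subseteq D$ be
countable and dense. We show that $f(Q)$ is a witness.

The set $\Omega=\{\ang{g,x}:x,gx\in D\}$ is comeager, and
\[
Z=\{\ang{g,x}\in\Omega:f(x)=f'(gx)\}
\]
is closed in $\Omega$, so its boundary in $\Omega$ is nowhere dense. It
therefore suffices to prove that $f(x)\in f(Q)$ whenever
$\ang{g,x}\in Z$ has an open neighborhood $W\times U$ with
$(W\times U)\cap\Omega\subseteq Z$.

Choose $a\in\Gamma\cap W$ and a symmetric open $N\ni1$ with
$aN\subseteq W$. If $\gamma\in N\cap\Gamma$ and $u,\gamma u\in U\cap D$,
then both $\ang{a\gamma,u}$ and $\ang{a,\gamma u}$ lie in
$(W\times U)\cap\Omega$, whence
\begin{equation}\label{cancel}
f(u)=f'(a\gamma u)=f(\gamma u).
\end{equation}
Thus $f$ has the constant value $f(x)$ on the set
$O=\Orb(x,U,N\cap\Gamma)\subseteq D$.

This set is dense in $\Orb(x,U,N)$: if the finitely many steps of a walk
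are replaced by close enough elements of $N\cap\Gamma$, the walk stays
in $U$ and its endpoint moves as little as we wish. As $x$ is
turbulent, the closure of $O$ has non-empty interior, so it contains
some $q\in Q$. Then $f(q)=f(x)$ by the continuity of $f\restriction D$.
\end{proof}

\subsection{Inductive steps of the countable power and product}

\begin{lemma}\label{sets}
Let $\vp_k,\psi_k$ $(k\in\N)$ be maps on $X$ whose fibers have the
Baire property, and suppose that $\vp_k\perp\psi_l$ for all $k,l$. Put
\[
\Phi(x)=\{\vp_k(x):k\in\N\},\qquad\Psi(x)=\{\psi_k(x):k\in\N\}.
\]
Then $\Phi\perp\Psi$.
\end{lemma}

\begin{proof}
Let $C$ be the union of witnesses for all the pairs $\vp_k,\psi_l$. It
is countable, so $h(x)=\Phi(x)\cap C$ and $h'(x)=\Psi(x)\cap C$ are BM
maps into the Polish space $\mathcal P(C)=2^C$. By Lemma~\ref{base},
$h\perp h'$, with some witness $C'$.

Let $\ang{g,x}$ belong to the countably many comeager sets attached to
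these witnesses, and suppose that $\Phi(x)=\Psi(gx)$. Every $\vp_k(x)$
equals some $\psi_l(gx)$, and so belongs to $C$. Hence
$\Phi(x)=h(x)=h'(gx)$, and this gives $\Phi(x)\in C'$.
\end{proof}

For BM maps $f,f'$ from $X$ to a product space, let $f_k,f'_k$ be their
coordinates. The fibers of the maps used next are BM preimages of
analytic sets, so they have the Baire property.

\medskip\noindent\emph{Countable power.}
Let $\sF$ be calm. The set $\{[y_k]_\sF:k\in\N\}$ is a complete
invariant for $\sF^\infty$. Apply Lemma~\ref{sets} to
$\vp_k=[f_k]_\sF$ and $\psi_k=[f'_k]_\sF$.

\medskip\noindent\emph{Product.}
Let all $\sF_k$ be calm. The set $\{\ang{k,[y_k]_{\sF_k}}:k\in\N\}$ is a
complete invariant for $\prod_k\sF_k$. Apply Lemma~\ref{sets} to
$\vp_k(x)=\ang{k,[f_k(x)]_{\sF_k}}$ and
$\psi_k(x)=\ang{k,[f'_k(x)]_{\sF_k}}$. Here $\vp_k\perp\psi_k$ by
calmness, while for $k\ne l$ the maps $\vp_k$ and $\psi_l$ have no
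common values.

\subsection{Other inductive steps}

Suppose that all $\sF_k$ are calm.

\medskip\noindent\emph{Union.}
Let $\sF=\bigcup_k\sF_k$ be an ER, and let a countable set $C_k$ of
$\sF_k$-classes witness $[f]_{\sF_k}\perp[f']_{\sF_k}$. Each member of
each $C_k$ lies in a single $\sF$-class. These countably many
$\sF$-classes witness $[f]_\sF\perp[f']_\sF$, because $f(x)\F f'(gx)$
implies $f(x)\Fk f'(gx)$ for some $k$.

\medskip\noindent\emph{Fubini product.}
This is the union over $n$ of the ERs ``$y_k\Fk z_k$ for all
$k\ge n$''. Each of them is calm, since a projection reduces it to
$\prod_{k\ge n}\sF_k$.

\medskip\noindent\emph{Intersection and disjoint union.}
Both are Borel reducible to products of calm ERs, as observed in
\cite{KR}. For the first use $y\mapsto\ang{y,y,\dots}$. For the second
fix points $b_k\in Y_k$ and use
$\ang{k,y}\mapsto\ang{k,b_0,\dots,b_{k-1},y,b_{k+1},\dots}$, with the
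equality of $\N$ in the first coordinate.

\medskip
\hfill$\square$ (\emph{Theorems~\ref{closure} and~\ref{main}})

\section{Applications}\label{appl}

The action of $G$ on $X$ is now assumed to be generically turbulent. We
prove that calmness implies hereditary ergodicity, and that orbit ERs
of $S_\infty$ are calm. Together with Theorem~\ref{closure} and
Proposition~\ref{nored}, these two facts give Theorem~\ref{second}.

\subsection{Hereditary generic ergodicity}

Let $U\subseteq X$ be open and non-empty, and let $N\ni1$ be open and
symmetric. Write $x\sim x'$ if $x'\in\Orb(x,U,N)$. The action is
\emph{hereditarily generically $\sF$-ergodic} \cite{KR} if the
conclusion of the next proposition holds whenever generic $x\in U$ has
a local orbit dense in $U$. The case $U=X$, $N=G$ is ordinary generic
$\sF$-ergodicity.

\begin{proposition}
Let $\sF$ be a calm ER on $Y$, and suppose that some local orbit
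$\Orb(x_0,U,N)$ is dense in $U$. If $f:U\to Y$ is BM, and $x\sim x'$
implies $f(x)\F f(x')$ for all $x,x'$ in a set $D$ comeager in $U$,
then $f$ sends a comeager subset of $U$ into one $\sF$-class.
\end{proposition}

\begin{proof}
Extend $f$ to $X$ by a constant. A generic point of the non-empty open
set $\{\ang{g,x}\in N\times U:gx\in U\}$ satisfies $f(x)\F f(gx)$. By
calmness, a non-meager subset of $U$ is sent into countably many
classes. So for some class $c$ the set $A=U\cap f^{-1}(c)$ is
non-meager, and hence comeager in a non-empty open $U_1\subseteq U$.

Let $U_2\subseteq U$ be open and non-empty. The dense local orbit
provides a $(U,N)$-walk from $U_1$ to $U_2$; let $h$ be the product of
its steps. By continuity, $x\sim hx\in U_2$ for all $x$ in some
non-empty open $U_0\subseteq U_1$. For generic $x\in U_0$ we have
$x\in A\cap D$ and $hx\in D$, and therefore $hx\in A$. Thus $A$ is
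non-meager in every such $U_2$. Having the Baire property, it is
comeager in $U$.
\end{proof}

\subsection{Actions of the group of all permutations of $\N$}

For a countable relational language $\mathcal L$, let $\Mod$ be the
Polish space of $\mathcal L$-structures on $\N$. By a theorem of Becker
and Kechris \cite[\S\,2.7]{BK}, the orbit ER of any Polish action of
$S_\infty$ is Borel reducible to the isomorphism relation $\cong$ on
$\Mod$, for some $\mathcal L$. So it remains to consider $\cong$. As in
\cite{Fr,KR}, we use Scott's analysis.

\begin{proposition}
The isomorphism relation on $\Mod$ is calm.
\end{proposition}

\begin{proof}
Define a decreasing sequence of Borel ERs $\equiv^\alpha$,
$\alpha<\omega_1$, on $\N^{<\omega}\times\Mod$.
\begin{itemize}
\item $\ang{s,A}\equiv^0\ang{t,B}$ iff $s,t$ have equal length and
satisfy the same atomic formulas, including equalities, in $A$ and $B$
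respectively.
\item $\ang{s,A}\equiv^{\alpha+1}\ang{t,B}$ iff
$\ang{s,A}\equiv^\alpha\ang{t,B}$ and the sequences
$(\ang{s^\frown k,A})_{k\in\N}$, $(\ang{t^\frown k,B})_{k\in\N}$ are
$(\equiv^\alpha)^\infty$-equivalent.
\item At limit ordinals take the intersection.
\end{itemize}
Put $A\approx^\alpha B$ iff the families $(\ang{s,A})_s$ and
$(\ang{s,B})_s$, indexed by the countable set $\N^{<\omega}$, are
$(\equiv^{\alpha+1})^\infty$-equivalent. All these ERs are calm by
Theorem~\ref{closure} and the remark after Definition~\ref{calm}.
Clearly $A\cong B$ implies $A\approx^\alpha B$.

Let $M_\alpha$ be the set of those $A$ for which
$\ang{s,A}\equiv^\alpha\ang{t,A}$ always implies
$\ang{s,A}\equiv^{\alpha+1}\ang{t,A}$. We claim that $A\in M_\alpha$ and
$A\approx^\alpha B$ imply $A\cong B$. Indeed, suppose that
$\ang{s,A}\equiv^\alpha\ang{t,B}$, and choose $s'$ with
$\ang{s',A}\equiv^{\alpha+1}\ang{t,B}$. Then
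$\ang{s,A}\equiv^\alpha\ang{s',A}$, so
$\ang{s,A}\equiv^{\alpha+1}\ang{s',A}\equiv^{\alpha+1}\ang{t,B}$. Hence
the pairs $s,t$ with $\ang{s,A}\equiv^\alpha\ang{t,B}$ form a non-empty
back-and-forth system, which proves the claim.

Now let $f,f':X\to\Mod$ be BM. For fixed $s,t$, the sets
\[
\{x:\ang{s,f(x)}\equiv^\alpha\ang{t,f(x)}\ \text{ and }\
\ang{s,f(x)}\not\equiv^{\alpha+1}\ang{t,f(x)}\},\qquad\alpha<\omega_1,
\]
are pairwise disjoint and have the Baire property, so only countably
many of them are non-meager. Therefore there is an $\alpha$ such that
$f(x)\in M_\alpha$ for generic $x$. Let a countable set $C$ of
$\approx^\alpha$-classes witness
$[f]_{\approx^\alpha}\perp[f']_{\approx^\alpha}$. For generic
$\ang{g,x}$, if $f(x)\cong f'(gx)$ then $f(x)\in M_\alpha\cap c$ for
some $c\in C$. By the claim, each of the countably many sets
$M_\alpha\cap c$ lies in one isomorphism class. Thus
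$[f]_\cong\perp[f']_\cong$.
\end{proof}

\hfill$\square$ (\emph{Theorem~\ref{second}})

\end{document}
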